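\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\hs}{{\mathcal H}^1}
\newcommand{\ws}{{\mathcal W}}
\newcommand{\fs}{{\mathcal F}}
\newcommand{\gs}{{\mathcal G}}
\newcommand{\ps}{{\mathcal P}}
\newcommand{\ts}{{\mathcal T}}
\newcommand{\Eb}{{\mathcal E}^{el}}
\newcommand{\dEb}{\dot{\mathcal E}^{el}}
\newcommand{\Es}{{\mathcal E}^s}
\newcommand{\tb}{{\bf T}}
\newcommand{\rb}{{\bf R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\tsub}{\,\widetilde{\subset}\,}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
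\DeclareMathOperator{\inter}{int}

\title[Finite element approximation of crack growth: a short proof]
{A short proof of the discontinuous finite element approximation of quasistatic crack growth in finite elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Giacomini and Ponsiglione on the convergence of a time-space discretization, based on adaptive triangulations, to a quasistatic crack growth in the sense of Dal Maso, Francfort and Toader. The discrete transfer of jumps is obtained without covering arguments or density theorems, and with constants that do not depend on how thin the adaptive triangles are. The three discretization parameters can therefore be sent to zero in a single step, and at arbitrary rates.
\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

The purpose of this paper is to give a short proof of a theorem of Giacomini and Ponsiglione \cite[Theorem 7.1]{GP2}, according to which a discontinuous finite element scheme converges to a quasistatic growth of brittle cracks in finite elasticity. The underlying model is that of Francfort and Marigo \cite{FM}, in which the crack is selected at every time by minimizing the sum of an elastic and a surface energy.

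Existence for this model was proved by Dal Maso and Toader \cite{DMT} for antiplane shear, under a bound on the number of components of the crack. Francfort and Larsen \cite{FL} removed the bound by working in $SBV$. Dal Maso, Francfort and Toader \cite{DMFT} treated quasiconvex energies and applied loads. The evolutions of \cite{FL} and \cite{DMFT} were discretized in \cite{GP1} and \cite{GP2} respectively, on the adaptive triangulations of Negri \cite{N}. Recent results for other schemes, such as \cite{CFS,DF}, again adapt the construction of \cite{FL}. We know of no other proof of the theorem of \cite{GP2}.

Let us describe the result. A deformation $u$ of a polygonal body $\Om\subset\R^2$ with a crack $\Gamma$ has energy $\Eb(t)(u)+\Es(\Gamma)$. A quasistatic evolution is a map $t\mapsto(u(t),\Gamma(t))$ such that the crack increases, the energy is minimal among configurations with a larger crack, and the rate of change of the energy is the power of the external forces. The scheme has three parameters: a time step $\delta$, the size $\eps$ of a regular triangulation, and a number $a\in\,]0,\frac12[$. Every triangle is cut into four by means of one knot on each edge, at relative distance at least $a$ from the endpoints. At each time step the energy is minimized over the knots and over the discontinuous piecewise affine deformations. It is shown in \cite{GP2} that, for suitable sequences $\delta_n,\eps_n,a_n\to0$, the discrete evolutions converge to a quasistatic one, and that their elastic and surface energies converge at all times. We prove this under the same hypotheses. In fact we show that \emph{every} sequence $(\delta_n,\eps_n,a_n)\to0$ has a subsequence with these properties (Theorem \ref{main}).

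The difficult point is the \emph{transfer of jumps}. A competitor $v$ must be approximated by finite element functions whose jumps lie on the discrete crack wherever those of $v$ lie on the limit crack. In \cite{GP2} this is obtained by modifying \cite[Proposition 5.1]{GP1}, a discrete version of the construction of \cite{FL} whose proof takes most of a long section, and by using the density theorem of \cite{CT}. The construction requires $a$ to be fixed. Hence two limit passages are needed, followed by a diagonal argument and by an extension from a dense set of times. One half of the energy balance is then taken from \cite{DMFT}, where it is proved by means of Riemann sums.

Our proof rests on three observations.
\begin{itemize}
\item[(1)] \emph{Jumps can be subtracted.} After composition with a staircase function near $S(v)$, the jump of $v$ takes finitely many values on most of $S(v)$. Then
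\[
v=\sum_{i=1}^m b_i\,\zeta_i\,1_{Z_i}+w,
\]
with constant vectors $b_i$, cut-off functions $\zeta_i$, and a remainder $w$ whose jump set is short. For $w$, an interpolation that loses a constant factor in the surface energy is enough. So only the sets $Z_i$ have to be transferred, and this is done by taking level sets.
\item[(2)] \emph{Thin triangles are harmless.} A finite element function can be replaced by a piecewise constant one, whose new jumps are controlled by the gradient with a constant independent of $a$. This removes the double limit.
\item[(3)] \emph{Monotonicity handles time.} One application of Helly's theorem gives the limit crack at all times. The lower energy estimate follows by differentiating a monotone function.
\end{itemize}
Apart from the basic theory of Sobolev and $BV$ functions, we use only the compactness and lower semicontinuity theorems of Ambrosio and Kristensen. No transfer theorem, density theorem or result on quasistatic evolutions is invoked.

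Several ideas are borrowed. The use of level sets and of the coarea formula to transfer jumps is due to \cite{FL}. Our limit crack is a variant of the $\sigma^p$-limit of \cite{DMFT}, as is that of \cite{GP2}. The convergence of stresses, and the choice of $u(t)$ through the upper limit of the powers, come from \cite{DMFT}; see also \cite{FMi}. Lemma \ref{const} is in the spirit of the deformation theorem \cite{FF}, and replaces the $a$-dependent estimate \cite[Lemma 2.4]{GP1}. Lemma \ref{rough} combines nodal interpolation as in \cite{Cl} with the median argument of \cite{DCL} and a division into good and bad cells as in \cite{CC}. Lemma \ref{stair} is reminiscent of \cite{Al}, and our approximation of a smooth curve is a level set version of that in \cite{N}.

Section \ref{prel} fixes the notation, and Section \ref{model} recalls the model. The transfer of jumps is proved in Section \ref{fem}. Sections \ref{initial} and \ref{discrete} deal with the initial crack and with the discrete evolution. The main theorem is stated and proved in Section \ref{conv}.

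\section{Notation and preliminaries}\label{prel}

\noindent{\bf Basic notation.}
We write $|A|$ for the area of a set, $1_A$ for its characteristic function, $\partial^*A$ for its essential boundary, and $|e|$ for the length of a segment. The symbol $\tsub$ means inclusion up to an $\hs$-null set. The exponents $p,q\in\,]1,\infty[$ are fixed, and
\[
\|u\|:=\|\nabla u\|_p+\|u\|_q .
\]
Constants denoted by $C$ may change from line to line.

\medskip\noindent{\bf Functions of bounded variation.}
We refer to \cite{AFP} and \cite[Section 2]{DMFT}. For a bounded open set $A\subset\R^2$, the vector space $GSBV^p_q(A;\R^2)$ consists of the functions $u\in GSBV(A;\R^2)\cap L^q$ with $\nabla u\in L^p$ and $\hs(S(u))<\infty$. Its bounded elements belong to $SBV$, and so do the truncations of the components of any element. The jump set $S(u)$ is rectifiable. At $\hs$-a.e.\ point of $S(u)$ there are distinct one-sided approximate limits $u^\pm$, where $u^+$ is taken on the side to which the chosen normal points. For a scalar $f\in BV(A)$ and a Borel set $U\subset A$ we have the coarea formula
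\[
|Df|(U)=\int_\R\hs(\partial^*\{f>s\}\cap U)\,ds .
\]
We write $u_n\weak u$ if $u_n\to u$ in measure, $u_n\to u$ weakly in $L^q$, and $\nabla u_n\to\nabla u$ weakly in $L^p$. This implies $u_n\to u$ in $L^1$.

The following theorem is due to Ambrosio \cite{A} and Kristensen \cite{K}. In this form it is \cite[Theorems 2.7 and 2.8]{DMFT}.

\begin{theorem}\label{lsc}
Let $u_n\in GSBV^p_q(A;\R^2)$, with $\|u_n\|+\hs(S(u_n))$ bounded. Then a subsequence converges weakly in $GSBV^p_q(A;\R^2)$. If $u_n\weak u$, then for every open $U\subset A$ and every Borel set $\Lambda$ of finite length
\begin{align*}
\int_UW(x,\nabla u)\,dx&\le\liminf_n\int_UW(x,\nabla u_n)\,dx,\\
\int_{S(u)\cap U\setminus\Lambda}k(x,\nu)\,d\hs&\le\liminf_n\int_{S(u_n)\cap U\setminus\Lambda}k(x,\nu)\,d\hs .
\end{align*}
Here $W$ is a Carath\'eodory function, quasiconvex in $\xi$, such that
\begin{equation}\label{Wgrowth}
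c|\xi|^p-b(x)\le W(x,\xi)\le C|\xi|^p+b(x),\qquad c>0,\quad b\in L^1,
\end{equation}
while $k$ is lower semicontinuous, $k(x,\cdot)$ is a norm, and
\begin{equation}\label{kgrowth}
K_1|\nu|\le k(x,\nu)\le K_2|\nu|,\qquad K_1,K_2>0 .
\end{equation}
\end{theorem}

\section{The quasistatic evolution of Dal Maso, Francfort and Toader}\label{model}

The setting is that of \cite{GP2}. The body $\Om\subset\R^2$ is a bounded polygonal Lipschitz domain. Its boundary is divided into a relatively open part $\partial_D\Om$ and the rest $\partial_N\Om$. The brittle part is an open set $\Om_B\subset\Om$, and we put $B:=\overline\Om_B$. Surface forces act on a closed set $\partial_S\Om\subset\partial_N\Om\setminus B$, which lies in the boundary of a Lipschitz open set $\Om_S\subset\Om\setminus B$. Finally, $\Om_D$ is a bounded polygonal open set, disjoint from $\Om$, with $\partial\Om_D\cap\partial\Om=\partial_D\Om$ up to finitely many points. The interior of $\overline\Om\cup\overline\Om_D$ is denoted by $\Om'$.

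\medskip\noindent{\bf Cracks and deformations.}
A \emph{crack} is a rectifiable set $\Gamma\tsub B\setminus\partial_N\Om$ of finite length. Its energy is
\[
\Es(\Gamma):=\int_\Gamma k(x,\nu)\,d\hs,
\]
where $k$ is continuous on $B\times\R^2$, is a norm in $\nu$, and satisfies \eqref{kgrowth}. To apply Theorem \ref{lsc} we extend $k$ by $K_2|\nu|$. Sets that are not essentially contained in $B$ are inadmissible, and are given infinite energy. In particular the boundary condition can be violated only on $B$. This is implicit in \cite{GP2}, where $k$ is defined only on $B$.

We use the following spaces, all with the norm $\|\cdot\|$:
\begin{align*}
Y&:=W^{1,p}(\Om;\R^2)\cap L^q(\Om;\R^2),\\
V&:=\{u\in GSBV^p_q(\Om;\R^2):S(u)\tsub B\},\\
X&:=\{w\in GSBV^p_q(\Om';\R^2):w=0\text{ in }\Om_D,\ S(w)\tsub B\}.
\end{align*}
Let $g\in Y$ and $u\in V$, and extend $u-g$ by zero to $\Om'$. Up to a null set, its jump set is
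\[
S^g(u):=S(u)\cup\{x\in\partial_D\Om:u(x)\ne g(x)\}.
\]
Thus the admissible deformations for the datum $g$ and the crack $\Gamma$ are
\[
AD(g,\Gamma)=\{g+w:w\in X,\ S(w)\tsub\Gamma\}.
\]
For $w\in X$, the set $S(w)$ is always taken in $\Om'$.

\medskip\noindent{\bf The elastic energy.}
For $u\in V$ and $t\in[0,T]$ let $\Eb(t)(u):=\ws(\nabla u)-\fs(t)(u)-\gs(t)(u)$, where
\[
\ws(\Phi):=\int_\Om W(x,\Phi)\,dx,\quad
\fs(t)(u):=\int_\Om F(t,x,u)\,dx,\quad
\gs(t)(u):=\int_{\partial_S\Om}G(t,x,u)\,d\hs .
\]
The density $W\ge0$ is as in Theorem \ref{lsc} and is $C^1$ in $\xi$. Consequently $|\partial_\xi W|\le C|\xi|^{p-1}+b_0(x)$ with $b_0\in L^{p'}$. The functions $F(t,x,z)$ and $G(t,x,z)$ are integrals in time of functions $\dot F$ and $\dot G$. All four are measurable in $(t,x)$ and $C^1$ in $z$, and
\begin{align*}
c|z|^q-b_1&\le-F\le C|z|^q+b_1,&|\partial_zF|&\le C|z|^{q-1}+b_2,\\
-b_4|z|-b_3&\le-G\le C|z|^r+b_3,&|\partial_zG|&\le C|z|^{r-1}+b_4,\\
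|\dot F|&\le\psi(t)|z|^{\dot q}+b_5,&|\partial_z\dot F|&\le\psi(t)|z|^{\dot q-1}+b_6,\\
|\dot G|&\le\psi(t)|z|^r+b_7,&|\partial_z\dot G|&\le\psi(t)|z|^{r-1}+b_8 .
\end{align*}
Here $c>0$, $\psi\in L^1(0,T)$, $1\le\dot q<q$ and $p\le r<\infty$, with $r\le p/(2-p)$ if $p<2$. The $b_i=b_i(t,x)$ are nonnegative. The functions $b_1,\dots,b_4$ are bounded in time with values in $L^1,L^{q'},L^1,L^{r'}$ respectively. The functions $b_5,\dots,b_8$ are integrable in time with values in $L^1,L^{\dot q'},L^1,L^{r'}$.

The space $V$ embeds continuously in $W^{1,p}(\Om_S;\R^2)$, so the trace is continuous from $V$ to $L^r(\partial_S\Om;\R^2)$. Hence $\Eb(t)$ is of class $C^1$ on $V$. Moreover $\Eb(t)(u)=\Eb(0)(u)+\int_0^t\dEb(s)(u)\,ds$, where $\dEb:=-\dot\fs-\dot\gs$ is defined through $\dot F$ and $\dot G$. The growth conditions give
\begin{equation}\label{coercive}
\Eb(t)(u)\ge c(\|\nabla u\|_p^p+\|u\|_q^q)-C .
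\end{equation}
They also give, for every $R$, a constant $C_R$ and a function $\psi_R\in L^1(0,T)$ such that for $\|u\|,\|u'\|\le R$
\begin{gather}
|\Eb(t)(u)|+\|\partial\Eb(t)(u)\|_{V^*}\le C_R,\qquad|\dEb(t)(u)|\le\psi_R(t),\label{bounds}\\
|\dEb(t)(u)-\dEb(t)(u')|\le\psi_R(t)\|u-u'\|.\label{lip}
\end{gather}
In particular
\begin{equation}\label{cont}
|\Eb(t)(u)-\Eb(s)(u')|\le C_R\|u-u'\|+\Big|\int_s^t\psi_R\Big| .
\end{equation}
For $h\in Y$, the \emph{power} is
\[
\ps(t)(u,h):=\langle\partial\ws(\nabla u),\nabla h\rangle-\langle\partial\fs(t)(u),h\rangle-\langle\partial\gs(t)(u),h\rangle+\dEb(t)(u).
\]

\medskip\noindent{\bf Quasistatic evolutions.}
Let $g\in W^{1,1}([0,T];Y)$ and let $\Gamma^0$ be a crack. A \emph{quasistatic evolution} is a map $t\mapsto(u(t),\Gamma(t))$, with $u(t)\in AD(g(t),\Gamma(t))$, such that the following hold for $E(t):=\Eb(t)(u(t))+\Es(\Gamma(t))$.
\begin{itemize}
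\item[(i)] \emph{Irreversibility:} $\Gamma^0\tsub\Gamma(s)\tsub\Gamma(t)$ for $s\le t$.
\item[(ii)] \emph{Static equilibrium:} $E(t)\le\Eb(t)(v)+\Es(\Gamma)$ whenever $\Gamma(t)\tsub\Gamma$ and $v\in AD(g(t),\Gamma)$. For $t=0$ this holds whenever $\Gamma^0\tsub\Gamma$.
\item[(iii)] \emph{Nondissipativity:} $E$ is absolutely continuous, and $\dot E(t)=\ps(t)(u(t),\dot g(t))$ for a.e.\ $t$.
\end{itemize}
We set $J(t,w):=\Eb(t)(g(t)+w)$ for $w\in X$. We need two properties of the elastic energy.

\begin{lemma}\label{chain}
For every $w\in X$ the function $J(\cdot,w)$ is absolutely continuous. Outside a null set of times \emph{independent of $w$}, its derivative exists and equals $\ps(t)(g(t)+w,\dot g(t))$.
\end{lemma}

\begin{proof}
Absolute continuity follows from \eqref{cont}. The space $V$ is separable, being isometric to a subspace of $L^p\times L^q$. Let $t$ be a point of differentiability of $g$ which is a Lebesgue point of $\psi_R$ for all $R\in\N$, and of $\dEb(\cdot)(u)$ for all $u$ in a countable dense subset of $V$. Almost every $t$ has these properties. With $u_s:=g(s)+w$ we have
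\[
J(s,w)-J(t,w)=\int_t^s\dEb(\tau)(u_s)\,d\tau+\Eb(t)(u_s)-\Eb(t)(u_t).
\]
Divide by $s-t$ and let $s\to t$. By \eqref{lip} and density, the integral term tends to $\dEb(t)(u_t)$. The rest tends to $\langle\partial\Eb(t)(u_t),\dot g(t)\rangle$.
\end{proof}

The second property is essentially \cite[Lemmas 4.9 and 4.11]{DMFT}. We include a proof, which also covers the exponent $r=p/(2-p)$, where the trace is not compact.

\begin{lemma}\label{power}
Let $u_n,u\in V$, with $u_n\weak u$ and $\hs(S(u_n))$ bounded. Then for every $t$
\[
\Eb(t)(u)\le\liminf_n\Eb(t)(u_n).
\]
Let moreover $t$ be outside the null set where $\psi(t)$ or the norms of $b_5,\dots,b_8$ are infinite. If $\Eb(t)(u_n)\to\Eb(t)(u)$ and $h_n\to h$ in $Y$, then $\ps(t)(u_n,h_n)\to\ps(t)(u,h)$.
\end{lemma}

\begin{proof}
The traces on $\partial_S\Om$ are bounded in $L^r$ and converge in $L^1$, so $b_4|u_n|\to b_4|u|$ in $L^1(\partial_S\Om)$. By Theorem \ref{lsc} and Fatou's lemma, each of $\ws$, $-\fs(t)$, $-\gs(t)$ is lower semicontinuous along the sequence. This proves the first claim. Under the further assumption it also gives $\ws(\nabla u_n)\to\ws(\nabla u)$. By \eqref{bounds} we may suppose $h_n=h$.

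\emph{The stress.} As $s\to0$, the difference $\partial_\xi W(x,\nabla u_n+s\nabla h)-\partial_\xi W(x,\nabla u_n)$ is bounded in $L^{p'}$. It tends to zero in measure uniformly in $n$, because $\partial_\xi W(x,\cdot)$ is locally uniformly continuous and $|\{|\nabla u_n|>M\}|\le CM^{-p}$. Hence its integral against $\nabla h$ tends to zero uniformly in $n$. Theorem \ref{lsc}, applied to $u_n+sh$, then gives
\begin{align*}
\ws(\nabla u+s\nabla h)-\ws(\nabla u)&\le\liminf_n\,[\ws(\nabla u_n+s\nabla h)-\ws(\nabla u_n)]\\
&=\liminf_n\,s\langle\partial\ws(\nabla u_n),\nabla h\rangle+o(s).
\end{align*}
Letting $s\to0$ from both sides, we get $\langle\partial\ws(\nabla u_n),\nabla h\rangle\to\langle\partial\ws(\nabla u),\nabla h\rangle$.

\emph{The loads.} The function $\partial_zF(t,x,u_n)$ is bounded in $L^{q'}$ and converges in measure, hence weakly. Also $u_n\to u$ in $L^{\dot q}$. So the terms containing $F$ converge.

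For the terms containing $G$, it suffices to show that the traces converge in $L^r$. Let $A_\rho:=\{x\in\Om:\dist(x,\partial_S\Om)\le\rho\}$. Lower semicontinuity on $\Om\setminus A_\rho$ gives $\limsup_n\int_{A_\rho}W(x,\nabla u_n)\le\int_{A_\rho}W(x,\nabla u)$. Multiply $u_n-u$ by a cut-off equal to $1$ on $\partial_S\Om$ and to $0$ outside $A_\rho$. The trace inequality and Rellich's theorem in $\Om_S$ give
\[
\limsup_n\|u_n-u\|_{L^r(\partial_S\Om)}\le C\limsup_n\|\nabla u_n-\nabla u\|_{L^p(A_\rho)} .
\]
By \eqref{Wgrowth}, the right-hand side tends to zero with $\rho$.
\end{proof}

\section{The finite element space and the transfer of jumps}\label{fem}

Fix $0<c_1<c_2$. For every $\eps$, let $\rb_\eps$ be a conforming triangulation of $\Om'$ whose triangles contain a ball of diameter $c_1\eps$ and lie in a ball of diameter $c_2\eps$. As in \cite{GP2}, the sets $\overline\Om$, $\overline\Om_D$ and $B$ are unions of triangles of $\rb_\eps$.

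Given $a\in\,]0,\frac12[$, choose on every edge $[x,y]$ a \emph{knot} $\lambda x+(1-\lambda)y$ with $\lambda\in[a,1-a]$. Joining the knots divides every triangle of $\rb_\eps$ into three \emph{corner} triangles and a \emph{central} one. The family of triangulations obtained in this way is $\ts_{\eps,a}$.

From now on $\eps_n\to0$ and $a_n\to0$ are arbitrary sequences, and
\[
X_n:=\{w\in X:w\text{ is affine on each triangle of some }\tb\in\ts_{\eps_n,a_n}\}.
\]
Let $(\Gamma_n)$ be a sequence of cracks of bounded length. We say that $z\in X$ is \emph{carried by} $(\Gamma_n)$ if there are $z_n\in X_n$ such that
\begin{equation}\label{carried}
\sup_n\|z_n\|<\infty,\qquad z_n\to z\text{ in }L^1,\qquad\hs(S(z_n)\setminus\Gamma_n)\to0 .
\end{equation}
In this case $z_n\weak z$, by Theorem \ref{lsc}. This section is devoted to the following result.

\begin{proposition}[Transfer of jumps]\label{transfer}
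Let $\Gamma=\bigcup_jS(z^j)$ be a countable union, where every $z^j$ is carried by $(\Gamma_n)$. Then for every $v\in X$ there are $v_n\in X_n$ such that
\[
\|v_n-v\|\to0,\qquad\limsup_n\Es(S(v_n)\setminus\Gamma_n)\le\Es(S(v)\setminus\Gamma).
\]
\end{proposition}

\noindent{\bf Three approximation lemmas.}
For a set $A$, let $A^\eps$ be the set of points of $\Om'$ at distance at most $c_2\eps$ from $A$.

\begin{lemma}\label{const}
Let $z:\Om'\to\R$ be affine on each triangle of $\tb\in\ts_{\eps,a}$. There is a function $\bar z$, constant on each triangle of $\tb$, such that for every Borel set $A\subset\Om'$
\[
\|\bar z-z\|_1\le c_2\eps\|\nabla z\|_1,\qquad|D\bar z|(A\setminus S(z))\le C\int_{A^\eps}|\nabla z|\,dx .
\]
The constant $C$ depends only on $c_1$ and $c_2$, and not on $a$.
\end{lemma}

\begin{proof}
We shall choose a point $x_\sigma$ in every triangle $\sigma$ of $\tb$, and a point $x_e$ on every edge $e$, so that
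\begin{equation}\label{points}
|e|\,|x_\sigma-x_e|\le C|\sigma|\qquad\text{whenever $e$ is an edge of $\sigma$.}
\end{equation}
Granted this, let $\bar z$ be equal on $\sigma$ to the value of $z|_\sigma$ at $x_\sigma$. The first estimate is clear. An edge $e=\sigma\cap\sigma'$ either lies in $S(z)$ up to a null set, or $z$ is continuous across it. In the latter case we compare both values of $\bar z$ with $z(x_e)$, and \eqref{points} gives $|D\bar z|(e)\le C\int_{\sigma\cup\sigma'}|\nabla z|$. Summing over the edges that meet $A$ proves the second estimate.

On the two parts of an edge of $\rb_\eps$ we take the knot as $x_e$. The remaining choices are made separately in each $\Delta\in\rb_\eps$. After an affine map we may assume that $\Delta$ is equilateral with unit sides.

Consider a corner triangle $\sigma$ whose sides on $\partial\Delta$ have lengths $\lambda\ge\lambda'$. We take the knot that ends the side of length $\lambda$ both as $x_\sigma$ and as the point of the inner edge. The left-hand side of \eqref{points} then vanishes on two edges. On the third it is at most $\lambda\lambda'=|\sigma|/|\Delta|$.

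It remains to treat the central triangle $\sigma_0$. Attach each knot to an endpoint of its edge at distance at most $\frac12$, and call these three distances $\alpha,\beta,\gamma$. If the three endpoints are distinct, then
\[
|\sigma_0|/|\Delta|=(1-\alpha)(1-\beta)(1-\gamma)+\alpha\beta\gamma\ge\tfrac18,
\]
and any $x_{\sigma_0}$ will do. Otherwise we can label the vertices $O_1,O_2,O_3$ of $\Delta$ so that the knots are
\[
P=(1-\alpha)O_1+\alpha O_2,\qquad Q=(1-\beta)O_1+\beta O_3,\qquad R=(1-\gamma)O_2+\gamma O_3 .
\]
Then
\[
|\sigma_0|/|\Delta|=\beta(1-\alpha)(1-\gamma)+\alpha\gamma(1-\beta)\ge\tfrac14(\beta+\alpha\gamma).
\]
Take $x_{\sigma_0}:=P$. Since $1-\alpha\ge\gamma$, the rule for corner triangles allows $x_{PR}=P$. On $PQ$, either $x_{PQ}=P$, or else $\beta\ge\alpha$ and $|PQ|^2\le\beta^2\le C|\sigma_0|$. Finally, the corner triangle $O_3QR$ has area at least $|\Delta|/4$, so we are free to change $x_{QR}$. We take $x_{QR}:=(1-\alpha)Q+\alpha R$, for which $|x_{QR}-P|\le\beta+\alpha\gamma\le C|\sigma_0|$.
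\end{proof}

\begin{lemma}\label{rough}
Let $w\in X$ be bounded and let $\eta>0$. There are $w_n\in X$, affine on each triangle of $\rb_{\eps_n}$, such that
\[
\limsup_n\|w_n-w\|\le\eta,\qquad\hs(S(w_n))\le C\hs(S(w)),
\]
where $C$ depends only on $c_1$ and $c_2$.
\end{lemma}

\begin{proof}
We argue on each component, so we take $w$ scalar, and we write $\eps=\eps_n$. For an interior edge $e=\Delta\cap\Delta'$ of $\rb_\eps$, let $Q_e:=\inter(\Delta\cup\Delta')$. This set is the image of a square under a map that is affine on each half, with singular values comparable to $\eps$. Hence the relative isoperimetric inequality gives $c_0=c_0(c_1,c_2)>0$ with the following property: a set that contains at least half of one of the two triangles, and at most half of the other, has perimeter at least $2c_0\eps$ in $Q_e$.

Call $e$ \emph{good} if $\hs(S(w)\cap Q_e)\le c_0\eps$, and \emph{bad} otherwise. The bad edges have total length at most $C\hs(S(w))$. They lie in $B$, since $Q_e$ does not meet $B$ unless $\Delta$ or $\Delta'$ lies in $B$.

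Let $\med_\Delta f:=\inf\{s:|\{f>s\}\cap\Delta|\le|\Delta|/2\}$. If $e$ is good and $f-w$ is affine, then
\begin{equation}\label{median}
c_0\eps\,|\med_\Delta f-\med_{\Delta'}f|\le\int_{Q_e}|\nabla f|\,dx .
\end{equation}
Indeed, for a.e.\ $s$ between the two medians, $\partial^*\{f>s\}\cap Q_e\setminus S(w)$ has length at least $c_0\eps$, and we apply the coarea formula.

Fix $\xi\in C_c(\Om;\R^2)$, extended by zero, with modulus of continuity $\omega$. For a vertex $x$ of $\Delta$ set
\[
m(x,\Delta):=\med_\Delta\big(y\mapsto w(y)-\xi(x)\cdot(y-x)\big).
\]
For two vertices $x,x'$ of $\Delta$ we have
\begin{equation}\label{consistent}
|m(x',\Delta)-m(x,\Delta)-\xi(x)\cdot(x'-x)|\le C\eps\,\omega(c_2\eps).
\end{equation}
Divide the triangles containing $x$ into classes, two of them being in the same class if they are linked through good edges issuing from $x$. In each class pick a representative, and take it in $\overline\Om_D$ whenever possible. Let $\Delta^x$ be the representative of the class of $\Delta$. We define $w_n$ on $\Delta$ as the affine function with the value $m(x,\Delta^x)$ at each vertex $x$.

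Then $w_n$ is continuous across the good edges and vanishes in $\Om_D$. So $w_n\in X$, and the bound on $\hs(S(w_n))$ holds. The $w_n$ are uniformly bounded and converge to $w$ at its Lebesgue points, hence in $L^q$.

Let $N(\Delta)$ be the union of the triangles touching $\Delta$. A class has a bounded number of elements, so \eqref{median} gives
\[
|m(x,\Delta^x)-m(x,\Delta)|\le\frac C\eps\int_{N(\Delta)}|\nabla w-\xi(x)|\,dy .
\]
Together with \eqref{consistent}, this yields
\[
|\nabla w_n-\xi|\le C\omega(c_2\eps)+\frac C{\eps^2}\int_{N(\Delta)}|\nabla w-\xi|\,dy\qquad\text{on }\Delta .
\]
By Jensen's inequality and the bounded overlap of the sets $N(\Delta)$, we get $\limsup_n\|\nabla w_n-\xi\|_p\le C\|\nabla w-\xi\|_p$. It suffices to choose $\xi$ close to $\nabla w$ in $L^p$.
\end{proof}

\begin{lemma}\label{stair}
Let $v\in X$ and $\eta>0$. There are $h>0$ and a bounded $\tilde v\in X$ such that $\|\tilde v-v\|\le\eta$, $S(\tilde v)\tsub S(v)$, and $\tilde v^+-\tilde v^-\in h\Z^2$ on $S(\tilde v)$ outside a set of length less than $\eta$.
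\end{lemma}

\begin{proof}
By truncating the components $v_1,v_2$ we may assume that $v$ is bounded. Choose, in this order:
\begin{itemize}
\item[-] an integer $N\ge1$ with $4\hs(S(v))/N<\eta/2$;
\item[-] a compact set $K\subset S(v)$ with $\hs(S(v)\setminus K)<\eta/2$;
\item[-] $\zeta\in C^1_c(\Om';[0,1])$, equal to $1$ near $K$, with $N\|\nabla v\|_{L^p(\spt\zeta)}$ as small as we wish, which is possible because $|K|=0$;
\item[-] $h>0$ with $h$ and $h\|\nabla\zeta\|_p$ as small as we wish.
\end{itemize}
For $j\in\Z$, divide $[jh,(j+1)h]$ into $N$ equal open intervals. Among them, let $I_j$ be one that minimizes $\sum_{i,\pm}\hs(\{x\in S(v):v_i^\pm(x)\in I_j\})$, and put $I:=\bigcup_jI_j$. Outside a subset of $S(v)$ of length at most $4\hs(S(v))/N$, none of the four traces $v_i^\pm$ lies in $I$.

The function $\Phi(s):=N\int_0^s1_I$ is $N$-Lipschitz and satisfies $|\Phi(s)-s|\le h$. It vanishes at $0$ and takes values in $h\Z$ outside $I$. Set
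\[
\tilde v_i:=v_i+\zeta\,(\Phi(v_i)-v_i).
\]
Then $\tilde v\in X$, $S(\tilde v)\tsub S(v)$, and $\tilde v_i^\pm=\Phi(v_i^\pm)$ on $K$. Moreover $|\tilde v_i-v_i|\le h$ and $|\nabla\tilde v_i-\nabla v_i|\le N\zeta|\nabla v_i|+h|\nabla\zeta|$. All the claims follow.
\end{proof}

\noindent{\bf The transfer of a set.}
Let $\Gamma$ and $z^j$ be as in Proposition \ref{transfer}. Removing finitely many points from $\partial B\cap\Om'$ leaves a finite union $\Sigma$ of open segments, each of which has $B$ on exactly one side. We call \emph{elementary} the following sets, each with the indicated normal.
\begin{itemize}
\item[(I)] The set $\Sigma\setminus\Gamma$, with the normal pointing into $B$.
\item[(II)] The set $\{(s,\gamma(s)):s\in I\}\setminus\Gamma$, in some orthonormal coordinates, with the upward normal. Here $\gamma\in C^1_c(\R)$, and $I\times I'\Subset\inter B$ is an open rectangle with $\gamma(\overline I)\subset I'$.
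\item[(III)] For a component $z$ of some $\pm z^j$ and rational numbers $\alpha<\beta$, the set of jump points of $z$ at which $z^-\le\alpha$ and $z^+\ge\beta$ for one choice of the normal. We keep only the points of $\inter B$, and those points of $\Sigma$ where this normal is the inner normal of $B$.
\end{itemize}
Countably many elementary sets cover $\hs$-almost all of any given crack. Indeed, by rectifiability, sets of types (I) and (II) cover the part outside $\Gamma$. Sets of type (III) cover $\Gamma$, because replacing $z$ by $-z$ reverses the normal.

\begin{lemma}\label{set}
Let $K$ be a compact subset of an elementary set, let $\eta>0$, and let $U:=\{\dist(\cdot,K)<\rho\}$ with $\rho$ small enough. Then there are a set $Z\subset B$ of finite perimeter and, along a subsequence, sets $Z_n\subset B$ with the following properties. Each $Z_n$ is a union of triangles of some $\tb_n\in\ts_{\eps_n,a_n}$. Moreover $1_{Z_n}\to1_Z$ in $L^1$, $1_Z^+=1$ and $1_Z^-=0$ on $K$, and
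\[
\hs(\partial^*Z\cap U\setminus K)\le\eta,\qquad\limsup_n\Es(\partial^*Z_n\cap U\setminus\Gamma_n)\le\Es(K\setminus\Gamma)+\eta .
\]
\end{lemma}

\begin{proof}
Note that $\overline U$ decreases to $K$ as $\rho\to0$.

\emph{Type} (I). Take $Z=Z_n=B$.

\emph{Type} (II). Let $f(x):=x_2-\gamma(x_1)$, with Lipschitz constant $L$. Let $f_n$ be the continuous function, affine on the triangles of $\rb_{\eps_n}$, with nodal values
\[
f_n(x):=\begin{cases}f(x)+2Lc_2a_n\eps_n&\text{if }f(x)\ge0,\\ f(x)-2Lc_2a_n\eps_n&\text{if }f(x)<0.\end{cases}
\]
Since $a_n\to0$, we have $f_n\to f$ and $\nabla f_n\to\nabla f$ uniformly. On an edge $[x,y]$ where $f_n$ changes sign, $|f_n(x)|$ and $|f_n(y)|$ are at least $2Lc_2a_n\eps_n$. Their sum is at most $2Lc_2\eps_n$ once $a_n\le\frac14$. So the zero of $f_n$ is an admissible knot. With these knots, and midpoints on the other edges, $Z_n:=\{f_n\ge0\}\cap B$ is a union of adaptive triangles. Let $Z:=\{f\ge0\}\cap B$.

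For large $n$, the zero set of $f_n$ in $I\times I'$ is the graph of a function $\gamma_n$, with $\gamma_n\to\gamma$ in $W^{1,\infty}(I)$. If $\overline U\subset I\times I'$, Fatou's lemma and the continuity of $k$ give
\[
\limsup_n\Es(\{f_n=0\}\cap U)\le\Es(\{f=0\}\cap\overline U).
\]
As $\rho\to0$, the right-hand side tends to $\Es(K)=\Es(K\setminus\Gamma)$, and $\hs(\{f=0\}\cap U\setminus K)\to0$.

\emph{Type} (III). Let $z_n$ be the corresponding component of the sequence in \eqref{carried}, and let $\bar z_n$ be given by Lemma \ref{const}. Let $\vartheta:\R\to[0,1]$ be smooth, equal to $0$ on $]-\infty,\alpha]$ and to $1$ on $[\beta,\infty[$. Put $f_n:=\vartheta(\bar z_n)$ and $f:=\vartheta(z)$. Then $f_n\to f$ in $L^1$. By Lemma \ref{const} and H\"older's inequality, for every open $A\subset\Om'$
\begin{equation}\label{smallvar}
\limsup_n|Df_n|(A\setminus S(z_n))\le C|\overline A|^{1/p'} .
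\end{equation}

We claim that the traces on $\Sigma$ taken from outside $B$ satisfy $f_n^-\to f^-$ in $L^1_{loc}(\Sigma)$. Let $\Lambda\subset\Sigma$ be a compact segment, and let $A\subset\Om'\setminus B$ be the open rectangle with base $\Lambda$ and small height $h$. Integration along the normals gives
\[
\int_\Lambda|f_n^--f^-|\,d\hs\le\frac1h\int_A|f_n-f|\,dx+|Df_n|(A)+|Df|(A).
\]
Neither $z_n$ nor $z$ jumps in $A$. By \eqref{smallvar}, the upper limit of the right-hand side is at most $C|A|^{1/p'}$. Letting $h\to0$ proves the claim.

Now set $\phi_n:=f_n1_B$ and $\phi:=f1_B$, so that $\phi^+=1$ and $\phi^-=0$ on $K$. For small $\rho$, the set $\overline U\cap\partial B$ is a compact subset of $\Sigma$. Since $0\le f_n\le1$,
\[
|D\phi_n|(U\setminus\Gamma_n)\le|Df_n|(U\setminus S(z_n))+\hs(S(z_n)\setminus\Gamma_n)+\int_{\Sigma\cap\overline U}f_n^-\,d\hs .
\]
We have $f^-=0$ on $K\cap\Sigma$. So \eqref{carried}, \eqref{smallvar} and the claim give
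\[
|D\phi|(U\setminus K)+\limsup_n|D\phi_n|(U\setminus\Gamma_n)\le|D\phi|(U\setminus K)+C|\overline U|^{1/p'}+\hs(\Sigma\cap\overline U\setminus K).
\]
For small $\rho$ this is less than $\eta':=\eta/(1+K_2)$. By the coarea formula and Fatou's lemma, there is $s\in\,]0,1[$ such that $|\{\phi=s\}|=0$, the set $Z:=\{\phi>s\}$ has finite perimeter, and, with $Z_n:=\{\phi_n>s\}$,
\[
\hs(\partial^*Z\cap U\setminus K)+\liminf_n\hs(\partial^*Z_n\cap U\setminus\Gamma_n)<\eta' .
\]
Along a subsequence that realizes the lower limit, these sets have all the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We have to show that
\[
r_n:=\inf_{y\in X_n}\Big\{\|y-v\|+\big(\Es(S(y)\setminus\Gamma_n)-\Es(S(v)\setminus\Gamma)\big)^+\Big\}\longrightarrow0 .
\]
The hypotheses are inherited by subsequences. It is therefore enough to prove that $\liminf_nr_n\le C\eta$ for every $\eta>0$, with $C$ independent of $\eta$.

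Let $\tilde v$ be given by Lemma \ref{stair}. By inner regularity there are disjoint compact sets $\Lambda_1,\dots,\Lambda_m\subset S(\tilde v)$ such that:
\begin{itemize}
\item[-] $\hs(S(\tilde v)\setminus\bigcup_i\Lambda_i)\le2\eta$;
\item[-] each $\Lambda_i$ lies in an elementary set;
\item[-] with the normal of that set, $\tilde v^+-\tilde v^-$ equals a constant vector $b_i$ on $\Lambda_i$.
\end{itemize}
Apply Lemma \ref{set} successively to $\Lambda_1,\dots,\Lambda_m$, with $\eta/m$ in place of $\eta$. We obtain disjoint neighbourhoods $U_i\Subset\Om'$, sets $Z_i$ and, along a subsequence, sets $Z_{i,n}$ and triangulations $\tb_{i,n}$. Take $\zeta_i\in C^\infty_c(U_i)$ equal to $1$ near $\Lambda_i$, and set
\[
w:=\tilde v-\sum_ib_i\,\zeta_i\,1_{Z_i}.
\]
This is a bounded element of $X$, and it does not jump on the sets $\Lambda_i$. Hence $\hs(S(w))\le3\eta$.

Let $w_n$ be given by Lemma \ref{rough}, let $\zeta_{i,n}$ be the nodal interpolant of $\zeta_i$ on $\rb_{\eps_n}$, and define
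\[
v_n:=w_n+\sum_ib_i\,\zeta_{i,n}\,1_{Z_{i,n}} .
\]
For large $n$, the triangles of $\rb_{\eps_n}$ that meet $\spt\zeta_i$ lie in $U_i$. Use the knots of $\tb_{i,n}$ on these triangles, and midpoints on all other edges. Then $v_n$ is affine on each triangle of the resulting triangulation, so $v_n\in X_n$.

Since $\zeta_{i,n}\to\zeta_i$ in $W^{1,\infty}$ and $1_{Z_{i,n}}\to1_{Z_i}$ in $L^1$, we have $\limsup_n\|v_n-v\|\le2\eta$. Finally $S(v_n)\tsub S(w_n)\cup\bigcup_i(\partial^*Z_{i,n}\cap U_i)$, and therefore
\[
\limsup_n\Es(S(v_n)\setminus\Gamma_n)\le C\eta+\sum_i\Es(\Lambda_i\setminus\Gamma)\le C\eta+\Es(S(v)\setminus\Gamma).\qedhere
\]
\end{proof}

\section{The initial crack and its approximation}\label{initial}

The data are as in \cite{GP2}. The boundary deformation $g$ is the limit in $W^{1,1}([0,T];Y)$ of functions $g_n$, where each $g_n(t)$ is continuous and affine on the triangles of $\rb_{\eps_n}$. We put
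\[
J_n(t,w):=\Eb(t)(g_n(t)+w).
\]
By \eqref{cont},
\begin{equation}\label{JnJ}
J_n(s_n,\cdot)\to J(t,\cdot)\quad\text{uniformly on bounded subsets of $X$, whenever }s_n\to t .
\end{equation}
The initial crack has the form $\Gamma^0=S(z^0)$ with $z^0\in X$. The discrete initial cracks $\Gamma^0_n$ are jump sets of elements of $X_n$. We say that $(\Gamma_n^0)$ \emph{approximates} $\Gamma^0$ if
\begin{equation}\label{init}
\Es(\Gamma_n^0)\to\Es(\Gamma^0)\qquad\text{and}\qquad z^0\text{ is carried by }(\Gamma_n^0).
\end{equation}
In \cite[Proposition 5.1]{GP2} the second condition is replaced by the $\Gamma$-convergence in $L^1$ of the energies at time zero. The next result shows that \eqref{init} includes that case, and that it can always be met.

\begin{proposition}\label{initprop}
There is a sequence $(\Gamma_n^0)$ that satisfies \eqref{init}. Moreover, \eqref{init} holds whenever $\Es(\Gamma_n^0)\to\Es(\Gamma^0)$ and the functionals $J_n(0,w)+\Es(S(w)\setminus\Gamma_n^0)$ on $X_n$ $\Gamma$-converge in $L^1$ to $J(0,w)+\Es(S(w)\setminus\Gamma^0)$ on $X$.
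\end{proposition}

\begin{proof}
Proposition \ref{transfer}, with $\Gamma_n=\Gamma=\emptyset$, gives $z_n\in X_n$ with $\|z_n-z^0\|\to0$ and $\limsup_n\Es(S(z_n))\le\Es(\Gamma^0)$. By Theorem \ref{lsc}, the cracks $\Gamma_n^0:=S(z_n)$ satisfy \eqref{init}.

For the second claim, take a recovery sequence $z_n\to z^0$, so that
\[
\limsup_n\,[J_n(0,z_n)+\Es(S(z_n)\setminus\Gamma_n^0)]\le J(0,z^0).
\]
By \eqref{coercive}, both $\|z_n\|$ and $\hs(S(z_n))$ are bounded. Lemma \ref{power} gives $\liminf_nJ_n(0,z_n)\ge J(0,z^0)$. Hence $\hs(S(z_n)\setminus\Gamma_n^0)\to0$.
\end{proof}

\section{The discrete evolution}\label{discrete}

Let $\delta_n\to0$. For each $n$, let $0=t_0<\dots<t_{N_n}=T$ be a partition with steps at most $\delta_n$. Starting from $\Gamma_{n,-1}:=\Gamma_n^0$, we choose recursively a solution $w_{n,i}$ of
\begin{equation}\label{scheme}
\min_{w\in X_n}\big\{J_n(t_i,w)+\Es(S(w)\setminus\Gamma_{n,i-1})\big\},
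\end{equation}
and set $\Gamma_{n,i}:=\Gamma_{n,i-1}\cup S(w_{n,i})$. This is the scheme of \cite[Section 6]{GP2}, written in the unknown $w=u-g_n(t_i)$.

Solutions exist. Along a minimizing sequence we may assume that the knots converge and, by \eqref{coercive} and Theorem \ref{lsc}, that the functions converge weakly. The limit is affine on the triangles of the limit triangulation, so it belongs to $X_n$. It is a minimizer by Theorem \ref{lsc} and Lemma \ref{power}.

For $t\in[0,T]$, let $\tau_n(t)=t_i$ be the last point of the partition not exceeding $t$. We define
\[
w_n(t):=w_{n,i},\qquad u_n(t):=g_n(t_i)+w_{n,i},\qquad\Gamma_n(t):=\Gamma_{n,i},
\]
and call $t\mapsto(u_n(t),\Gamma_n(t))$ a \emph{discrete evolution}. We also set
\[
E_n(t):=J_n(t,w_n(t))+\Es(\Gamma_n(t)),\qquad\theta_n(t):=\ps(t)(g_n(t)+w_n(t),\dot g_n(t)).
\]

\begin{proposition}\label{apriori}
Assume \eqref{init}. For every $t\in[0,T]$ and every $v\in X_n$,
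\begin{gather}
J_n(\tau_n(t),w_n(t))\le J_n(\tau_n(t),v)+\Es(S(v)\setminus\Gamma_n(t)),\label{dmin}\\
E_n(t)\le E_n(0)+\int_0^t\theta_n(s)\,ds .\label{denergy}
\end{gather}
Moreover $\|w_n(t)\|+\hs(\Gamma_n(t))$ is bounded uniformly in $n$ and $t$.
\end{proposition}

\begin{proof}
Inequality \eqref{dmin} follows from \eqref{scheme}, since
\[
S(v)\setminus\Gamma_{n,i-1}\subset(S(v)\setminus\Gamma_{n,i})\cup(S(w_{n,i})\setminus\Gamma_{n,i-1}).
\]
By Lemma \ref{chain} applied to $g_n$, the function $E_n$ is absolutely continuous on each $[t_{i-1},t_i[$, with derivative $\theta_n$. Testing \eqref{scheme} with $w_{n,i-1}$ shows that $E_n(t_i)\le E_n(t_i^-)$. This proves \eqref{denergy}.

Testing \eqref{scheme} with $0$ bounds $E_n(0)$ and, by \eqref{coercive}, also $\|w_n(t)\|$. Then \eqref{bounds} gives, for some fixed $R$,
\begin{equation}\label{dom}
|\theta_n(t)|\le\psi_R(t)+C_R\|\dot g_n(t)\| .
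\end{equation}
So $E_n(t)$ is bounded above, and the bound on $\hs(\Gamma_n(t))$ follows.
\end{proof}

\section{The convergence result}\label{conv}

We can now state the main result. By Proposition \ref{initprop}, it contains \cite[Theorem 7.1]{GP2}.

\begin{theorem}\label{main}
Let $\delta_n,\eps_n,a_n\to0$ be arbitrary sequences. Let $g_n$ and $\Gamma_n^0$ be as in Section \ref{initial}, with \eqref{init}, and let $(u_n,\Gamma_n)$ be corresponding discrete evolutions. Then there are a subsequence, not relabelled, and a quasistatic evolution $t\mapsto(u(t),\Gamma(t))$ with data $g$ and $\Gamma^0$, such that the following hold for every $t\in[0,T]$.
\begin{itemize}
\item[(a)] The sequence $(u_n(t))$ is weakly precompact in $GSBV^p_q(\Om;\R^2)$, and $u(t)$ is one of its accumulation points. Every accumulation point $\tilde u$ satisfies $S^{g(t)}(\tilde u)\tsub\Gamma(t)$, $\Eb(t)(u_n(t))\to\Eb(t)(\tilde u)$, and
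\[
\Eb(t)(\tilde u)\le\Eb(t)(v)+\Es(S^{g(t)}(v)\setminus\Gamma(t))\qquad\text{for all }v\in V .
\]
\item[(b)] The elastic and surface energies converge separately,
\[
\Eb(t)(u_n(t))\to\Eb(t)(u(t)),\qquad\Es(\Gamma_n(t))\to\Es(\Gamma(t)),
\]
and hence so does the total energy.
\end{itemize}
\end{theorem}

We first construct the limit crack.

\begin{lemma}\label{limit}
There are a subsequence and cracks $\Gamma(t)$ such that, for every $t\in[0,T]$:
\begin{itemize}
\item[(1)] $\Gamma(t)$ is a countable union of jump sets of functions carried by $(\Gamma_n(t))$;
\item[(2)] $S(z)\tsub\Gamma(t)$ whenever $z$ is carried by $(\Gamma_n(t))$ along some further subsequence;
\item[(3)] $\Gamma^0\tsub\Gamma(s)\tsub\Gamma(t)$ for $s\le t$;
\item[(4)] $\Es(\Gamma(t))\le\liminf_n\Es(\Gamma_n(t))$.
\end{itemize}
\end{lemma}

\begin{proof}
For $M\in\N$ and $z\in L^1(\Om';\R^2)$ let
\[
d_n^M(t,z):=\inf\big\{\|y-z\|_1+\hs(S(y)\setminus\Gamma_n(t)):y\in X_n,\ \|y\|\le M\big\}.
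\]
This function lies between $0$ and $\|z\|_1$. It is nonincreasing in $t$ and $1$-Lipschitz in $z$. Apply Helly's theorem for all $M$ and all $z$ in a countable dense set. We obtain a subsequence along which $d_n^M(t,z)$ converges for all $M$, $t$ and $z$.

Let $X(t)$ be the set of functions carried by $(\Gamma_n(t))$ along this subsequence. A function $z\in X$ belongs to $X(t)$ if and only if $\lim_nd_n^M(t,z)=0$ for some $M$. Since the limit exists, $X(t)$ contains every function that is carried along a further subsequence. Moreover $X(t)$ increases with $t$, and $z^0\in X(0)$.

Let $z^1,\dots,z^m\in X(t)$, with sequences $z^j_n$ as in \eqref{carried}. Take disjoint compact sets $\Lambda_j\subset S(z^j)$, with disjoint open neighbourhoods $U_j$. By Theorem \ref{lsc},
\[
\sum_j\Es(\Lambda_j)\le\sum_j\liminf_n\Es(S(z^j_n)\cap U_j)\le\liminf_n\Es(\Gamma_n(t)).
\]
By inner regularity, the same bound holds for the energy of any countable union of jump sets of elements of $X(t)$. Let $\Gamma(t)$ be such a union with maximal energy; one is obtained as the union of a maximizing sequence. Then (1) and (4) hold. Maximality gives $S(z)\tsub\Gamma(t)$ for all $z\in X(t)$, and (2) and (3) follow.
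\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Pass to a subsequence such that $\dot g_n(t)\to\dot g(t)$ in $Y$ for a.e.\ $t$, and $\sup_n\|\dot g_n\|$ is integrable. Then apply Lemma \ref{limit}. Define
\[
m(t):=\inf_{v\in X}\{J(t,v)+\Es(S(v)\setminus\Gamma(t))\},\qquad E(t):=m(t)+\Es(\Gamma(t)).
\]

\smallskip\noindent\emph{Step 1: static equilibrium.}
Fix $t$ and $v\in X$. Proposition \ref{transfer}, applied to $\Gamma_n(t)$ and $\Gamma(t)$, gives a sequence $v_n$, which we insert in \eqref{dmin}. By \eqref{JnJ} and the arbitrariness of $v$, we obtain $\limsup_nJ(t,w_n(t))\le m(t)$.

By Proposition \ref{apriori} and Theorem \ref{lsc}, every subsequence of $(w_n(t))$ has a weak accumulation point $w\in X$. By Lemma \ref{limit}(2) we have $S(w)\tsub\Gamma(t)$, and so $m(t)\le J(t,w)$. Lower semicontinuity (Lemma \ref{power}) now gives
\begin{equation}\label{elconv}
\lim_nJ(t,w_n(t))=m(t)=J(t,w)\qquad\text{for every accumulation point }w .
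\end{equation}
Since $u_n(t)-w_n(t)\to g(t)$ in $Y$, every accumulation point of $(u_n(t))$ has the properties stated in (a), and satisfies the static equilibrium condition with the crack $\Gamma(t)$. By \eqref{elconv} and Lemma \ref{limit}(4),
\begin{equation}\label{liminf}
E(t)\le\liminf_nE_n(t).
\end{equation}

At $t=0$ we use instead Proposition \ref{transfer} for $\Gamma_n^0$ and $\Gamma^0$. Together with \eqref{scheme} and \eqref{init}, it gives
\[
\limsup_nE_n(0)\le\inf_{v\in X}\{J(0,v)+\Es(S(v)\cup\Gamma^0)\}\le E(0),
\]
where the last inequality holds because $\Gamma^0\tsub\Gamma(0)$. By \eqref{liminf}, these are equalities. This proves the minimality required at $t=0$, and shows that $E_n(0)\to E(0)$.

\smallskip\noindent\emph{Step 2: the choice of $u(t)$ and the upper energy estimate.}
Let $\theta:=\limsup_n\theta_n$, which is integrable by \eqref{dom}. For a.e.\ $t$, take a subsequence along which $\theta_n(t)\to\theta(t)$ and $w_n(t)$ converges weakly, and call the limit $w(t)$. For the remaining times, let $w(t)$ be any accumulation point. Set $u(t):=g(t)+w(t)$. Then $E(t)$ is the total energy of $(u(t),\Gamma(t))$. By \eqref{elconv}, \eqref{JnJ} and Lemma \ref{power},
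\[
\theta(t)=\ps(t)(u(t),\dot g(t))\qquad\text{for a.e. }t .
\]
Fatou's lemma in \eqref{denergy} gives, for every $t$,
\begin{equation}\label{upper}
\limsup_nE_n(t)\le E(0)+\int_0^t\theta(s)\,ds .
\end{equation}

\smallskip\noindent\emph{Step 3: the lower energy estimate.}
Let $s<t$. Test the definition of $m(s)$ with $w(t)$. Since $S(w(t))\cup\Gamma(s)\tsub\Gamma(t)$, we get $E(s)\le J(s,w(t))+\Es(\Gamma(t))$, that is,
\begin{equation}\label{envelope}
E(t)-E(s)\ge J(t,w(t))-J(s,w(t)).
\end{equation}
The norms $\|w(t)\|$ are bounded. By \eqref{cont}, the right-hand side is therefore at least $-\int_s^t\chi$, where $\chi:=\psi_R+C_R\|\dot g\|$ for a fixed $R$. Thus $t\mapsto E(t)+\int_0^t\chi$ is nondecreasing. It follows that $E$ is differentiable a.e., and that $E(t)-E(0)\ge\int_0^t\dot E$.

Divide \eqref{envelope} by $t-s$ and let $s\uparrow t$. The null set in Lemma \ref{chain} does not depend on $w$, so we obtain $\dot E(t)\ge\theta(t)$ for a.e.\ $t$. Combining this with \eqref{upper} and \eqref{liminf}, we find for every $t$
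\[
E(t)\ge E(0)+\int_0^t\theta(s)\,ds\ge\limsup_nE_n(t)\ge\liminf_nE_n(t)\ge E(t).
\]
Hence equality holds throughout. This gives nondissipativity, and irreversibility is Lemma \ref{limit}(3). So $t\mapsto(u(t),\Gamma(t))$ is a quasistatic evolution. We also obtain $E_n(t)\to E(t)$. The elastic energies converge by \eqref{elconv} and \eqref{JnJ}, so the surface energies converge as well, and (b) is proved.
\end{proof}

\end{document}
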